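\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Gen}{\mathsf{Gen}}
\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\J}{\mathsf J}
\newcommand{\E}{\mathsf E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\tes}{\tau\text{-}\mathrm{es}}

\title[A short proof of transitivity of mutation]{A short proof of transitivity of mutation of $\tau$-exceptional sequences over $\tau$-tilting finite algebras}
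\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buan, Hanson and Marsh that, over a $\tau$-tilting finite algebra, any two $\tau$-exceptional sequences with the same $\tau$-perpendicular category are connected by mutations.
\end{abstract}
\maketitle

\section*{Introduction}

The complete exceptional sequences over a hereditary algebra form a single orbit under mutation, by work of Crawley-Boevey \cite{cb} and Ringel \cite{rin}. For an arbitrary finite-dimensional algebra, Buan and Marsh \cite{bm} used $\tau$-tilting theory \cite{air} and Jasso's reduction \cite{jasso} to define $\tau$-exceptional sequences, and Buan, Hanson and Marsh \cite{bhm} extended mutation to them.

In this generality there can be several orbits. Transitivity was established for $\tau$-tilting finite algebras of rank two in \cite[Thm.~0.6]{bhm}, for Nakayama algebras by Buan, Kaipel and Terland \cite[Thm.~1.2]{bkt}, and then for all $\tau$-tilting finite algebras by Buan, Hanson and Marsh \cite[Thm.~2.6]{bhm2}. The last result says that, for every wide subcategory $\W$, the $\tau$-exceptional sequences with $\tau$-perpendicular category $\W$ form one orbit. The complete sequences are the case $\W=0$.

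The proof in \cite{bhm2} translates sequences into TF-ordered $\tau$-rigid modules. It first realizes transpositions of summands by mutations. This takes a three-case analysis in corank two, in which the case of two projective summands requires following an iterated right mutation. It then reorders and mutates a sequence so as to enlarge its torsion class, until the corresponding module is gen-minimal.

Here we prove the same theorem, for every $\W$, by looking only at last terms. By induction on the rank, the orbit of a sequence is determined by its last term. We then consider $\tau$-rigid direct sums of last terms from a given orbit, with no constraint on the number of summands. A maximality argument shows that one of these sums is the gen-minimal module attached to $\W$, so any two orbits share a last term. Since nothing is reordered, we need neither TF-orderings, nor the composition law for reduction maps, nor the corank two analysis. The only mutations we compute are single regular left mutations of pairs.

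The use of the gen-minimal module as a common target, reached by maximizing a torsion class, is taken from \cite{bhm2}. Induction through the perpendicular category of one term goes back to the hereditary case \cite{cb}. Section~\ref{sec:background} states the known results we use and derives some short consequences, and Section~\ref{sec:proof} contains the proof. No result of \cite{bhm2} is used, and neither is any earlier case of transitivity.

\section{Background}\label{sec:background}

Let $\Lambda$ be a basic finite-dimensional algebra over a field, and let $n$ be its rank, that is, its number of simple modules. Modules are objects of the category $\mods\Lambda$ of finite-dimensional left modules, and isomorphic modules are identified. For a module $M$, write $\delta(M)$ for the number of its distinct indecomposable summands and $\Gen M$ for the category of quotients of modules in $\add M$. Set
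\[
M^\perp=\{X\mid \Hom(M,X)=0\}\qquad\text{and}\qquad {}^\perp M=\{X\mid\Hom(X,M)=0\}.
\]

A module $M$ is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$. Our $\tau$-rigid modules are always basic, and may be zero. We assume that there are only finitely many of them, which means that $\Lambda$ is \emph{$\tau$-tilting finite} \cite{dij}. A module $M$ is \emph{gen-minimal} if no proper summand $M'$ satisfies $\Gen M'=\Gen M$. By deleting summands, any module $M$ can be made gen-minimal without changing $\Gen M$.

\subsection{Wide subcategories and torsion classes}

A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions, and is a \emph{torsion class} if it is closed under quotients and extensions. For a torsion class $\mathcal T$, let $\PP(\mathcal T)$ consist of the modules $X\in\mathcal T$ with $\Ext^1(X,\mathcal T)=0$. The \emph{$\tau$-perpendicular category} of a $\tau$-rigid module $M$ is $\J(M)=M^\perp\cap{}^\perp\tau M$. Note that $\J(M\oplus N)=\J(M)\cap\J(N)$ whenever $M\oplus N$ is $\tau$-rigid.

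\begin{theorem}\label{thm:standard}
The following statements hold.
\begin{itemize}
\item[(a)] \cite[Prop.~5.8]{as} For modules $M$ and $N$, we have $\Hom(N,\tau M)=0$ if and only if $\Ext^1(M,\Gen N)=0$.
\item[(b)] \cite[Thm.~2.10]{air} If $M$ is $\tau$-rigid, then ${}^\perp\tau M$ is a torsion class and $\PP({}^\perp\tau M)=\add T$ for a $\tau$-rigid module $T$, the \emph{Bongartz completion} of $M$. It has $M$ as a summand and satisfies $\delta(T)=n$ and $\Gen T={}^\perp\tau M$.
\item[(c)] \cite[Thms.~1.4 and~1.5]{jasso}, \cite[Thms.~4.12 and~4.16]{dirrt} The wide subcategories are precisely the categories $\J(M)\cap P^\perp$ with $M$ $\tau$-rigid, $P$ projective and $\Hom(P,M)=0$. Such a category is equivalent to the module category of a $\tau$-tilting finite algebra of rank $n-\delta(M)-\delta(P)$.
\item[(d)] \cite[Sect.~2.3]{air}, \cite[Thm.~1.2]{dij}, \cite[Cor.~3.11]{ms} The gen-minimal $\tau$-rigid modules, the torsion classes and the wide subcategories form three finite sets of the same cardinality.
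\end{itemize}
\end{theorem}

By (c), all our definitions and results can be applied inside a wide subcategory $\V$, using its own Auslander--Reiten translate. We write $\J_\V$ for $\tau$-perpendicular categories formed in $\V$.

For a $\tau$-rigid module $N$, let $f_NY$ denote the quotient of a module $Y$ by its largest submodule in $\Gen N$.

\begin{proposition}[{\cite[Prop.~4.5]{bm}, \cite[Thm.~6.4]{bh}}]\label{prop:reduction}
Let $N$ be $\tau$-rigid. Then $Y\mapsto f_NY$ is a bijection from the indecomposable modules $Y\notin\Gen N$ for which $N\oplus Y$ is $\tau$-rigid to the indecomposable modules which are $\tau$-rigid in $\J(N)$. For such $Y$, we have $\J_{\J(N)}(f_NY)=\J(N\oplus Y)$.
\end{proposition}

\subsection{\texorpdfstring{$\tau$}{tau}-exceptional sequences}

We recall the recursive definition from \cite{bm}. The empty sequence is \emph{$\tau$-exceptional}, with $\J(\emptyset)=\mods\Lambda$. A sequence $\X=(X_k,\dots,X_n)$ of indecomposable modules is \emph{$\tau$-exceptional} if $\X'=(X_{k+1},\dots,X_n)$ is $\tau$-exceptional and $X_k$ is $\tau$-rigid in $\J(\X')$. In that case we put $\J(\X)=\J_{\J(\X')}(X_k)$.

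For a wide subcategory $\W$, let $\tes(\W)$ be the set of $\tau$-exceptional sequences $\X$ with $\J(\X)=\W$. If $\W$ has rank $r$, these have the form $(X_{r+1},\dots,X_n)$, by Theorem~\ref{thm:standard}(c). The sequences in $\tes(0)$ are called \emph{complete}.

\begin{lemma}\label{lem:extend}
Let $\W$ be a wide subcategory.
\begin{itemize}
\item[(a)] A $\tau$-exceptional sequence $\X$ with $\W\subseteq\J(\X)$ can be extended on the left to a sequence in $\tes(\W)$.
\item[(b)] If $N$ is $\tau$-rigid and $\W\subsetneq\J(N)$, then there is an indecomposable module $Y\notin\Gen N$ such that $N\oplus Y$ is $\tau$-rigid and $\W\subseteq\J(N\oplus Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\V\supsetneq\W$ be wide. Theorem~\ref{thm:standard}(c), applied in $\V$, gives $\W=\J_\V(M)\cap P^\perp$ with $M$ $\tau$-rigid in $\V$, with $P$ projective in $\V$, and with $M\oplus P\neq0$. Any indecomposable summand $B$ of $M\oplus P$ is $\tau$-rigid in $\V$ and satisfies $\W\subseteq\J_\V(B)$.

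For (a), if $\J(\X)\neq\W$, take $\V=\J(\X)$, put $B$ in front of $\X$, and repeat. The rank drops at each step, so this terminates. For (b), take $\V=\J(N)$ and write $B=f_NY$ by Proposition~\ref{prop:reduction}.
\end{proof}

\subsection{Mutation}

As $\Lambda$ is $\tau$-tilting finite, left mutation $\varphi$ and right mutation $\psi$ are mutually inverse permutations of the set of $\tau$-exceptional \emph{pairs} (sequences of length two), and they preserve $\J$; see \cite[Thms.~0.1 and~0.3, Cor.~5.3]{bhm}. The operators $\varphi_i$ and $\psi_i$ act on a $\tau$-exceptional sequence by applying $\varphi$ and $\psi$, computed in $\J(X_{i+2},\dots,X_n)$, to the pair $(X_i,X_{i+1})$. If $\W$ has rank $r$ and $r<i<n$, they are mutually inverse permutations of $\tes(\W)$. An \emph{orbit} will mean an orbit of the group generated by these permutations.

Beyond this, we only need the last term of $\varphi$ in the regular case. This is read off from the definition; compare \cite[Thm.~1.1]{bkt}.

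\begin{proposition}[{\cite[Sect.~4]{bhm}}]\label{prop:rules}
Let $C\oplus Y$ be $\tau$-rigid, with $C$ and $Y$ indecomposable and $Y\notin\Gen C$. Then $\X=(f_CY,C)$ is a $\tau$-exceptional pair with $\J(\X)=\J(C\oplus Y)$.
\begin{itemize}
\item[(a)] If $C$ is projective, then $\varphi(\X)$ ends in $f_CY$.
\item[(b)] If $C\notin\PP({}^\perp\tau Y)$, then $\varphi(\X)$ ends in $Y$.
\end{itemize}
\end{proposition}

\begin{proof}
The first assertion is Proposition~\ref{prop:reduction}. Put $B=f_CY$. In terms of the reduction maps $\E$ used in \cite{bhm}, we have $\E_C^{-1}(B)=Y$, and $\E_{C[1]}^{-1}(B)=B$ when $C$ is projective; see \cite[Sect.~3, Cases~I(a) and~II(a)]{bm2}. So (a) and (b) are the two cases in which $(B,C)$ is called left regular. For such a pair, the last term of $\varphi(B,C)$ is defined to be $\E_{C[1]}^{-1}(B)$ if $C$ is projective and $\E_C^{-1}(B)$ otherwise. In (b), the module $C$ is not projective, since it lies in ${}^\perp\tau Y$ but not in $\PP({}^\perp\tau Y)$.
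\end{proof}

\subsection{Gen-minimal modules and Bongartz completions}

The next two lemmas are known: see \cite[Thm.~2.14]{bhm} for the uniqueness in the first, and \cite[Lems.~1.7 and~1.11]{bhm} for the second. In the $\tau$-tilting finite case they have quick proofs, which we include.

\begin{lemma}\label{lem:genmin}
For each wide subcategory $\W$, there is exactly one gen-minimal $\tau$-rigid module $G_\W$ with $\J(G_\W)=\W$.
\end{lemma}

\begin{proof}
Among the $\tau$-rigid modules $N$ with $\W\subseteq\J(N)$, of which $0$ is one, choose $N$ with $\Gen N$ maximal. Deleting summands, we may assume that $N$ is gen-minimal. Then $\J(N)=\W$ by Lemma~\ref{lem:extend}(b). Hence $\J$ maps the gen-minimal $\tau$-rigid modules onto the wide subcategories, and it does so bijectively by Theorem~\ref{thm:standard}(d).
\end{proof}

\begin{lemma}\label{lem:bongartz}
Let $C\neq Y$ be indecomposable $\tau$-rigid modules with $C\in\PP({}^\perp\tau Y)$. Then $C\notin\Gen Y$. If also $Y\in\PP({}^\perp\tau C)$, then $C\oplus Y$ is projective.
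\end{lemma}

\begin{proof}
Let $T$ be the Bongartz completion of $Y$. If $T'$ is a proper summand of $T$ having $Y$ as a summand, then $\Gen T'\neq\Gen T$. Indeed, otherwise
\[
\J(T')\subseteq (T')^\perp\cap{}^\perp\tau Y=(T')^\perp\cap\Gen T'=0,
\]
whereas $\J(T')$ has positive rank. Taking $T'=T/C$ shows that $C\notin\Gen Y$.

By Theorem~\ref{thm:standard}(a), the hypothesis on $C$ gives ${}^\perp\tau Y\subseteq{}^\perp\tau C$. If also $Y\in\PP({}^\perp\tau C)$, then equality holds by symmetry, so $T$ is the Bongartz completion of $C$ too. Deleting one indecomposable summand of $T$ leaves at least one of $C$ and $Y$, so $T$ is gen-minimal by the first paragraph. As $\J(T)=0=\J(\Lambda)$ and $\Lambda$ is gen-minimal, Lemma~\ref{lem:genmin} gives $T=\Lambda$.
\end{proof}

\section{Transitivity of mutation}\label{sec:proof}

We first describe how mutation of pairs constrains a set of last terms, and then deduce the theorem by induction on the rank.

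\begin{definition}
Let $\W$ be a wide subcategory. A set $\LL$ of indecomposable $\tau$-rigid modules is \emph{$\W$-stable} if
\begin{itemize}
\item[(S1)] $\W\subseteq\J(X)$ for all $X\in\LL$, and
\item[(S2)] for each $\tau$-exceptional pair $\X$ with $\W\subseteq\J(\X)$, the last term of $\X$ lies in $\LL$ if and only if the last term of $\varphi(\X)$ does.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:step}
Let $\LL$ be $\W$-stable and let $C\in\LL$. Let $Y\notin\Gen C$ be an indecomposable module such that $C\oplus Y$ is $\tau$-rigid and $\W\subseteq\J(C\oplus Y)$. If $Y\notin\LL$, then $C\oplus Y$ is projective and $f_CY\in\LL$.
\end{lemma}

\begin{proof}
We have $C\in\PP({}^\perp\tau Y)$, since otherwise $\varphi(f_CY,C)$ would end in $Y$ by Proposition~\ref{prop:rules}(b), contrary to (S2). Hence $C\notin\Gen Y$ by Lemma~\ref{lem:bongartz}, and the same argument for the pair $(f_YC,Y)$ gives $Y\in\PP({}^\perp\tau C)$. So $C\oplus Y$ is projective, again by Lemma~\ref{lem:bongartz}. Now $\varphi(f_CY,C)$ ends in $f_CY$ by Proposition~\ref{prop:rules}(a), and (S2) gives $f_CY\in\LL$.
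\end{proof}

\begin{proposition}\label{prop:stable}
Every non-empty $\W$-stable set $\LL$ contains all indecomposable summands of $G_\W$.
\end{proposition}

\begin{proof}
Let $\M$ be the finite set of $\tau$-rigid modules whose indecomposable summands all lie in $\LL$. Call $N\in\M$ \emph{extremal} if $N$ is gen-minimal and there is no $N'\in\M$ with $\Gen N\subsetneq\Gen N'$. Since $\M$ is closed under summands, each $X\in\LL$ lies in $\Gen N$ for some extremal $N$. In particular, extremal modules exist and are non-zero.

Suppose that $G_\W\notin\M$, and let $N$ be any extremal module. We have $\W\subseteq\J(N)$ by (S1), and the inclusion is strict by Lemma~\ref{lem:genmin}. Choose $Y$ as in Lemma~\ref{lem:extend}(b). Then $\Gen N\subsetneq\Gen(N\oplus Y)$, so $Y\notin\LL$. By Lemma~\ref{lem:step}, for each indecomposable summand $C$ of $N$, the module $C\oplus Y$ is projective and $f_CY\in\LL$. In particular, every extremal module is projective.

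Now fix such $N$, $Y$ and $C$. As $f_CY\in\LL$, we have $f_CY\in\Gen N'$ for some extremal, hence projective, module $N'$. But $f_CY$ is a non-zero quotient of the indecomposable projective module $Y$, so $Y$ is its projective cover. Therefore $Y$ is a summand of $N'$, which contradicts $Y\notin\LL$.
\end{proof}

This yields the theorem of Buan, Hanson and Marsh.

\begin{theorem}[{\cite[Thm.~2.6]{bhm2}}]\label{thm:main}
Let $\Lambda$ be a $\tau$-tilting finite algebra of rank $n$, and let $\W$ be a wide subcategory of $\mods\Lambda$ of rank $r$. Then $\tes(\W)$ is a single orbit under $\varphi_{r+1},\psi_{r+1},\dots,\varphi_{n-1},\psi_{n-1}$. In particular, mutation is transitive on complete $\tau$-exceptional sequences.
\end{theorem}

\begin{proof}
We use induction on $n$. If $\W=\mods\Lambda$, which covers the case $n=0$, then $\tes(\W)$ consists of the empty sequence. So assume $\W\neq\mods\Lambda$. Then $G_\W\neq0$, and every sequence in $\tes(\W)$ has a last term. For an orbit $\OO$, let $\LL(\OO)$ be the set of last terms of its members.

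Consider two sequences in $\tes(\W)$ with the same last term $X$. Removing $X$ leaves two $\tau$-exceptional sequences in $\J(X)$, both with $\tau$-perpendicular category $\W$. Since $\J(X)$ is $\tau$-tilting finite of rank $n-1$, they are connected by mutations in $\J(X)$, by induction. By definition, these are mutations $\varphi_i$ and $\psi_i$ of the original sequences, with $r<i<n-1$. Hence
\begin{equation}\label{eq:last}
\text{a sequence in $\tes(\W)$ lies in $\OO$ if and only if its last term lies in $\LL(\OO)$.}
\end{equation}

We check that $\LL(\OO)$ is $\W$-stable. Condition (S1) holds because $\J(X_{r+1},\dots,X_n)\subseteq\J(X_n)$. For (S2), let $\X$ be a $\tau$-exceptional pair with $\W\subseteq\J(\X)$, and extend it on the left to $\widetilde\X\in\tes(\W)$ by Lemma~\ref{lem:extend}(a). The sequences $\widetilde\X$ and $\varphi_{n-1}(\widetilde\X)$ lie in the same orbit, and their last terms are those of $\X$ and $\varphi(\X)$. So (S2) follows from \eqref{eq:last}.

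Fix an indecomposable summand $Z$ of $G_\W$. By Proposition~\ref{prop:stable}, we have $Z\in\LL(\OO)$ for every orbit $\OO$. By \eqref{eq:last}, there is only one orbit.
\end{proof}

\end{document}
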